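\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Cov}{Cov}

\title{A short proof of the weak invariance principle for\\ empirical ball volumes of random geometric objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the weak invariance principle in $D([0,1]\times[0,\mathscr R])$ of van Delft and Blumberg for sequential empirical ball volumes of a locally stationary metric space-valued process. Normality follows from counting cumulants, the covariance is the limit of a Riemann sum, and tightness follows from one moment bound on rectangles. No Hoeffding decomposition, martingale central limit theorem or ergodic theorem is used. Our hypotheses are weaker than the original ones and allow a nonzero limit under stationarity. We also correct the cross-covariances of the limit, and show by an example that the correction is necessary.
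\end{abstract}

\noindent\textbf{\textit{AMS subject classification:}} Primary 60F17; secondary 62M10, 62R20, 62R40.

\section{Introduction}

When a time series consists of point clouds, one often wants to know whether their shape changes over time. Shape descriptors such as barcodes and dendrograms live in metric spaces without linear structure, so inference has to be built from distances. Van Delft and Blumberg \cite{vDB} count the pairs, among the first $\lfloor uT\rfloor$ of $T$ descriptors, that lie within distance $r$ of each other. Their main limit theorem \cite[Section 4.1]{vDB} states that, for locally stationary data, the fluctuations of this empirical ball volume converge jointly in $u$ and $r$ to a Gaussian process.

The statistic is a $U$-process. Limit theory for such statistics is well developed under stationarity (see, e.g., \cite{HW,DGS,Gir}). For nonstationary data, weighted $V$-statistics are treated in \cite{Zhou}, and further invariance principles in the framework of \cite{vDB} are obtained in \cite{vD}. The proof in \cite[Appendices B--E]{vDB} proceeds by linearization. It replaces point clouds by latent objects, these by stationary approximations, and these by $m$-dependent ones. It then removes the degenerate Hoeffding component, approximates the linear component by a martingale, and identifies the conditional variance by blocking and the ergodic theorem. A martingale functional central limit theorem and a tightness criterion from \cite{DZ} finish the argument.

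The purpose of this note is to show that linearization can be avoided. We condition each indicator $\one\{d(Z_s,Z_t)\le r\}$ on the $\log T$ innovations that precede each of $s$ and $t$. One covariance inequality shows that this has no effect on the limit. The conditioned indicators have a sparse dependency graph, so cumulants of order three and higher vanish asymptotically. The same inequality reduces the covariance to a Riemann sum. For tightness, we show that the $10/3$-th moment of the increment over a rectangle is bounded by a multiple of the $4/3$-th power of its area.

The ingredients have precedents. The cumulant argument is Janson's \cite{Jan}. It was applied to $U$-statistics of stationary absolutely regular sequences, with the graph used here, by Mikhailov and Mezhennaya \cite{MM}, and to iid samples from metric measure spaces in \cite{CM}. Projections of the kernel and approximation by finitely many innovations come from Hsing and Wu \cite{HW}. Separating an indicator into a martingale difference and a smooth conditional distribution function follows Wu \cite{Wu}. Both devices appear in \cite{vDB}, and our moment bound merges and adapts the increment estimates given there. Rectangle increments and interpolation by monotonicity are familiar from \cite{BW,DZ}.

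Section~\ref{sec:frame} recalls the setting. In Section~\ref{sec:wip} we state the theorem and check that its hypotheses follow from those of \cite{vDB}. The conclusion differs from the original in one respect. In \cite{vDB} the limit is expressed through a single Brownian motion, which gives the right variances but in general the wrong cross-covariances (Example~\ref{ex:cov}). We prove the theorem with the correct ones. The complete proof is in Appendices~\ref{app:main}--\ref{app:tight} and uses no result of \cite{vDB}. Appendix~\ref{app:rec}, which is independent of the rest, contains a brief proof of the reconstruction theorem of that paper.

\section{Framework}\label{sec:frame}

\subsection{Empirical ball volumes}

Let $(\zeta_t:t\in\Z)$ be iid, let $\G_t=\sigma(\zeta_i:i\le t)$, and put $P_i=\E[\,\cdot\,|\G_i]-\E[\,\cdot\,|\G_{i-1}]$. By martingale convergence and the zero-one law, a bounded $\G_t$-measurable $f$ has the orthogonal expansion
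\begin{equation}\label{eq:exp}
f-\E f=\sum_{j\ge0}P_{t-j}f,
\end{equation}
which converges in $L^q$ for every $q<\infty$.

Let $(\mathscr B,d)$ be a separable metric space. We observe $\mathscr B$-valued random elements $Z_t=Z_{t,T}$, $1\le t\le T$, where $Z_t$ is $\G_t$-measurable. Near rescaled time $\eta\in[0,1]$ they will be close to a stationary process $Y_t(\eta)=g(\eta,\zeta_t,\zeta_{t-1},\dots)$, with $g$ measurable. A \emph{pair} is a two-element subset $e=\{s,t\}$ of $\{1,\dots,T\}$. We write
\[
D_e=D_{s,t}=d(Z_s,Z_t),\qquad h_e(r)=h_{s,t}(r)=\one\{D_e\le r\}.
\]
Fix $\mathscr R>0$. For $u\in[0,1]$ and $r\in[0,\mathscr R]$, the sequential empirical ball volume is $\mathscr S_T(u,r)=T^{-2}\sum_{s,t\le uT}\one\{d(Z_s,Z_t)\le r\}$. Its diagonal terms are deterministic, so
\[
\xi_T(u,r):=\sqrt T\big(\mathscr S_T(u,r)-\E\mathscr S_T(u,r)\big)
=\frac{2}{T^{3/2}}\sum_{e\subset[1,uT]}\big(h_e(r)-\E h_e(r)\big).
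\]
Dependence is measured by the coefficients
\[
a_{k,j}(r)=\max_{k<t\le T}\|P_{t-j}h_{t-k,t}(r)\|_2\le1,\qquad 1\le k<T,\quad j\ge0.
\]
We suppress their dependence on $T$. The letter $C$ denotes constants that do not depend on $T$.

\subsection{Shape descriptors of point clouds}

In \cite{vDB}, the latent objects are the images of random continuous maps $\X_{t,T}\colon M\to M'$ between compact metric spaces. These maps have stationary approximations $\X_t(\eta)$ and are observed through point clouds $\tilde\X^{n(T)}_{t,T}$, all of which are causal functions of the innovations. A stable shape descriptor $\Gamma$ maps compact metric spaces to $\mathscr B$ and is Lipschitz for the Gromov--Hausdorff distance $d_{GH}$. In our notation,
\[
Z_t=\Gamma(\tilde\X^{n(T)}_{t,T}),\qquad Y_t(\eta)=\Gamma(\X_t(\eta)(M)).
\]
Put also $\bar Z_t=\Gamma(\X_{t,T}(M))$, and let $\rho$ be the uniform metric. The hypotheses of the two-parameter theorem in \cite{vDB} include the following. As in the proofs there, bounds are uniform in the time indices, in $T$ and in the radius.
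\begin{enumerate}[label=(H\arabic*)]
\item $\rho(\X_{t,T},\X_t(t/T))=O_p(1/T)$, $\rho(\X_t(u),\X_t(v))=O_p(|u-v|)$, and\\ $d_{GH}(\tilde\X^{n(T)}_{t,T},\X_{t,T}(M))=O_p(\alpha_T)$ for some $\alpha_T\to0$.
\item $\pr(r\le d(\bar Z_s,\bar Z_t)\le r+\epsilon)=O(\log^{-2\kappa}(1/\epsilon))$ for $s\ne t$, $r\in\R$ and some $\kappa>1$.
\item $\sup_k\sum_{j}j\max_t\|P_{t-j}h_{t-k,t}(r)\|_q\le C$ for some $q>4$.
\item $\pr(r<D_{s,t}\le r'\mid\G_{t-1})\le C(r'-r)$ almost surely, for $s<t$ and $0\le r<r'$.
\end{enumerate}
The remaining hypotheses in \cite{vDB} are an analogue of (H2) for the stationary approximations and summability conditions on coupled versions of the latent processes. We do not need them.

\section{A weak invariance principle in $D([0,1]\times[0,\mathscr R])$}\label{sec:wip}

We work under the following conditions.

\begin{assumption}\label{as}
There is a constant $A\ge1$ for which the following hold.
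\begin{enumerate}[label=\textup{(A\arabic*)}]
\item For each $\eta\in[0,1]$, $d(Z_t,Y_t(\eta))\to0$ in probability as $T\to\infty$ and $t/T\to\eta$.
\item For each $r\in[0,\mathscr R]$, $\lim_{\epsilon\downarrow0}\limsup_{T}\max_e\pr(|D_e-r|\le\epsilon)=0$.
\item $\sum_{j\ge0}a_{k,j}(r)^{3/5}\le A$ for all $T$, $k$ and $r\in[0,\mathscr R]$.
\item $\pr(r<D_{s,t}\le r'\mid\G_{t-1})\le A(r'-r)$ almost surely, for $s<t\le T$ and $0\le r<r'\le\mathscr R$.
\end{enumerate}
\end{assumption}

The limit is expressed through the ball volumes $\varphi(y,v,r)=\pr(d(y,Y_0(v))\le r)$, $y\in\mathscr B$, and their integrals
\[
\Phi_\ell(\eta,u,r)=\int_0^u\varphi(Y_\ell(\eta),v,r)\,dv .
\]

\begin{thm}\label{thm}
Under Assumption~\ref{as}, and in particular under \textup{(H1)--(H4)}, $\xi_T$ converges weakly in $D([0,1]\times[0,\mathscr R])$, for both the uniform and the Skorokhod topology, to a centered Gaussian process $\mathbb G$ with continuous paths. Its covariance is
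\begin{equation}\label{eq:K}
\Cov\big(\mathbb G(u,r),\mathbb G(u',r')\big)
=4\int_0^{u\wedge u'}\sum_{\ell\in\Z}\Cov\big(\Phi_0(\eta,u,r),\Phi_\ell(\eta,u',r')\big)\,d\eta,
\end{equation}
where the series converges absolutely for $0<\eta<1$.
\end{thm}

The first part of the next lemma shows that the original hypotheses are covered. The second covers moment contraction, geometric or sufficiently fast polynomial.

\begin{lemma}\label{lem:suff}
\begin{enumerate}[label=\textup{(\alph*)}]
\item Conditions \textup{(H1)--(H4)} imply Assumption~\ref{as}.
\item Suppose that the bound in \textup{(A4)} holds for all real $r<r'$. Suppose also that there are functions $Z^{(m)}_t$ of $\zeta_t,\dots,\zeta_{t-m+1}$ with $\E d(Z_t,Z_t^{(m)})\le\varrho_m$ for all $t$ and $T$, where $\sum_{m\ge1}\varrho_m^{3/20}<\infty$. Then \textup{(A2)} and \textup{(A3)} hold, possibly with a larger $A$.
\end{enumerate}
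\end{lemma}

\begin{proof}
(a) The Gromov--Hausdorff distance between the images of two maps is at most their uniform distance. Since $\Gamma$ is Lipschitz, (H1) gives (A1), and also $d(Z_t,\bar Z_t)\to0$ in probability, uniformly in $t$. Hence $\pr(|D_{s,t}-r|\le\epsilon)\le\pr(|d(\bar Z_s,\bar Z_t)-r|\le2\epsilon)+o(1)$ uniformly over pairs, and (H2) gives (A2). Condition (A3) follows from (H3) and H\"older's inequality:
\[
\sum_{j\ge0}a_{k,j}^{3/5}\le1+\Big(\sum_{j\ge1}j\,a_{k,j}\Big)^{3/5}\Big(\sum_{j\ge1}j^{-3/2}\Big)^{2/5}.
\]
Finally, (H4) contains (A4).

(b) Condition (A2) is immediate. Let $h^{(m)}_{s,t}=\one\{d(Z_s^{(m)},Z_t^{(m)})\le r\}$. By Markov's inequality, $\|h_{s,t}(r)-h^{(m)}_{s,t}\|_2^2\le2A\epsilon+2\varrho_m/\epsilon$ for all $\epsilon>0$, so this norm is at most $C\varrho_m^{1/4}$. Take $m=j$ if $0<j<k$, and $m=j-k$ if $j>k$. Then $h^{(m)}_{t-k,t}$ does not involve $\zeta_{t-j}$ and is annihilated by $P_{t-j}$. Thus $a_{k,j}\le C\varrho_m^{1/4}$, and $\sum_ja_{k,j}^{3/5}\le2+C\sum_m\varrho_m^{3/20}$.
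\end{proof}

The following remark and example compare Theorem~\ref{thm} with the original statement. Neither is used in the proof.

\begin{remark}[The stationary case]
If $Y_t(\eta)$ does not depend on $\eta$, then (H3) forces $\mathbb G=0$. Indeed, the limit $c_\ell$ in \eqref{eq:local} below then does not depend on $(\eta,v,v')$, and we may compute it with $v'<\eta<v$. For large $T$ the second indicator in \eqref{eq:local} is $\G_{t+\ell}$-measurable, whereas (H3) gives
\[
\big\|\E[h_{t,s}(r)|\G_{t+\ell}]-\E h_{t,s}(r)\big\|_2\le\sum_{j\ge s-t-\ell}a_{s-t,j}(r)=O(1/T).
\]
So $c_\ell=0$. Condition (A3) imposes no such restriction. For instance, iid uniform variables on $[0,1]$ satisfy Assumption~\ref{as} by Lemma~\ref{lem:suff}(b), and $\mathbb G(1,1/4)$ then has positive variance. In particular, geometric moment contraction with bounded conditional densities yields (A3) but, contrary to a lemma in \cite[Section 4.1]{vDB}, need not yield (H3).
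\end{remark}

\begin{example}[The cross-covariances]\label{ex:cov}
Define $\sigma\ge0$ by $\sigma^2(\eta,u,r)=4\sum_\ell\Cov(\Phi_0(\eta,u,r),\Phi_\ell(\eta,u,r))$. In \cite{vDB} the limit is written as $\int_0^u\sigma(\eta,u,r)\,d\mathbb B(\eta)$ for one Brownian motion $\mathbb B$, so its covariance is
\begin{equation}\label{eq:old}
\int_0^{u\wedge u'}\sigma(\eta,u,r)\,\sigma(\eta,u',r')\,d\eta.
\end{equation}
This equals \eqref{eq:K} when $(u,r)=(u',r')$. We show that the two can differ otherwise, even under all the hypotheses of \cite{vDB}.

Give $\mathscr B=\R^3\times\mathbb C$ the norm $|x|+|z|$. Let $\zeta_t=(U_t,\omega_t)$, with $U_t$ and $\omega_t$ independent and uniform on the unit sphere and the unit circle. Put $Z_t=Y_t(t/T)$, where
\[
Y_t(\eta)=\big(U_t,\tfrac12-\eta\big)\ \text{ for }\eta\le\tfrac12,\qquad
Y_t(\eta)=\big(U_t,(\eta-\tfrac12)\omega_t\big)\ \text{ for }\eta>\tfrac12 .
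\]
The distance from $U_t$ to a fixed point of the sphere has distribution function $x^2/4$ on $[0,2]$. This gives (H2) and (H4). By rotation invariance, $D_{s,t}$ is independent of $\G_{t-1}$ for $s<t$, so the sum in (H3) is zero. The coupling conditions of \cite{vDB} hold because $Z_t$ depends on $\zeta_t$ only.

To realize $Z_t$ as a shape descriptor, identify $\mathscr B$ with $\R^5$. For $y\in[-1,1]^5$ let $X_y=\{0,10+y_1,\dots,10^5+y_5\}\subset\R$. The distance from $10^i+2$ to the set of interpoint distances of $X_y$ is $2-y_i$, so $\|y-y'\|_\infty\le2d_{GH}(X_y,X_{y'})$. Coordinatewise Lipschitz extension gives a stable descriptor with $\Gamma(X_y)=y$, which we may take to vanish on spaces with fewer than six points. Let $M$ have six points, all of which are sampled. Then (H1) holds, since $Y_t(\eta)$ is Lipschitz in $\eta$.

Now let $\mathscr R=2$, $r\in[1,2]$, $\eta=\frac12+\tau$ with $0<\tau<\frac12$, and $x=\operatorname{Re}\omega_0$. Up to additive constants, $\Phi_0(\eta,1,r)$ equals $\frac14\int_0^{1/2}(r-|\tau\omega_0-w|)^2dw$, and hence equals
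\[
-\frac r2\,\psi(x)-\frac{\tau x}{16},\qquad\text{where}\quad\psi(x)=\int_0^{1/2}\sqrt{\tau^2+w^2-2\tau wx}\,dw .
\]
As $\psi$ is strictly concave, no nontrivial linear combination of $\Phi_0(\eta,1,1)$ and $\Phi_0(\eta,1,2)$ is constant. Only $\ell=0$ contributes to \eqref{eq:K}, and the Cauchy--Schwarz inequality is strict for $\frac12<\eta<1$. Therefore $\Cov(\mathbb G(1,1),\mathbb G(1,2))$ is strictly smaller than \eqref{eq:old}.
\end{example}

\appendix

\section{Proof of Theorem \ref{thm}}\label{app:main}

The theorem follows from two statements, which are proved in Appendices~\ref{app:fidi} and~\ref{app:tight}.

\begin{prop}\label{prop:fidi}
Under \textup{(A1)--(A3)}, the series in \eqref{eq:K} converges absolutely for $0<\eta<1$, and the finite-dimensional distributions of $\xi_T$ converge to those of a centered Gaussian process with covariance \eqref{eq:K}.
\end{prop}

\begin{prop}\label{prop:tight}
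Under \textup{(A3)} and \textup{(A4)}, there is $C=C(A,\mathscr R)$ such that, for all $\delta>0$ and $T$,
\[
\E\sup_{\|x-y\|_\infty<\delta}|\xi_T(x)-\xi_T(y)|\le C\,(\delta+T^{-1})^{1/10}.
\]
\end{prop}

We use the standard criterion for bounded processes on a compact rectangle \cite[Section 1.5]{VW}. If the finite-dimensional distributions converge, and the modulus of continuity tends to zero in probability as $T\to\infty$ and then $\delta\to0$, then the processes converge weakly in the uniform topology to a limit with continuous paths. The propositions verify both conditions. Convergence in the weaker Skorokhod topology follows.\qed

\section{Auxiliary statements}\label{app:aux}

Consider families $f=(f_e)$, indexed by pairs, in which $f_e$ is bounded and $\G_{\max e}$-measurable. Put
\[
N(f)=\max_{1\le k<T}\ \sum_{j\ge0}\ \max_{k<t\le T}\|P_{t-j}f_{t-k,t}\|_2 .
\]

\begin{lemma}\label{lem:cov}
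For two such families, every pair $e$ and every $1\le k<T$,
\begin{equation}\label{eq:diag}
\sum_{k<t\le T}|\Cov(f_e,f'_{t-k,t})|\le N(f)N(f').
\end{equation}
Consequently, $\sum_{e,e'}|\Cov(f_e,f'_{e'})|\le T^3N(f)N(f')$.
\end{lemma}

\begin{proof}
By \eqref{eq:exp}, the left side of \eqref{eq:diag} is at most $\sum_i\|P_if_e\|_2\sum_t\|P_if'_{t-k,t}\|_2$. The inner sum is at most $N(f')$, because terms with $t<i$ vanish and different $t$ give different lags $j=t-i$. Also $\sum_i\|P_if_e\|_2\le N(f)$. For the last claim, sum over $e$ and $k$.
\end{proof}

Next we pass to finitely many innovations. Since $\mathscr B$ is separable, $Y_0(\eta)$ is a limit in probability of finite-valued $\G_0$-measurable elements. Every event in $\G_0$ can be approximated by events that involve finitely many innovations. So there are elements $Y_t^{(m)}(\eta)=g_{m,\eta}(\zeta_t,\dots,\zeta_{t-m+1})$ with $Y_0^{(m)}(\eta)\to Y_0(\eta)$ in probability. By stationarity and (A1),
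\begin{equation}\label{eq:approx}
d\big(Z_t,Y_t^{(m)}(\eta)\big)\to0\ \text{ in probability}\qquad\text{as }T\to\infty,\ m\to\infty,\ t/T\to\eta .
\end{equation}
Given $m\ge1$, define
\[
W_e=\bigcup_{t\in e}\{t-m+1,\dots,t\},\qquad \hat h_e(r)=\E[h_e(r)\mid\zeta_i:i\in W_e].
\]
We call two pairs \emph{adjacent}, and write $e\sim e'$, if $W_e$ and $W_{e'}$ intersect. Each pair is adjacent to at most $4mT$ pairs.

\begin{lemma}\label{lem:loc}
Assume \textup{(A1)--(A3)} and fix $r$. Then $N(\hat h(r))\le N(h(r))\le A$. Moreover, $N(h(r)-\hat h(r))\to0$ for every sequence $m=m_T\to\infty$.
\end{lemma}

\begin{proof}
We omit $r$. Since $a_{k,j}\le1$, (A3) gives $N(h)\le A$. Conditional expectations given sets of independent variables commute, so $P_i\hat h_e$ and $P_i(h_e-\hat h_e)$ are orthogonal projections of $P_ih_e$. This gives $N(\hat h)\le N(h)$. With $\epsilon_T=\max_e\|h_e-\hat h_e\|_2$, it also gives
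\begin{equation}\label{eq:min}
N(h-\hat h)\le\max_k\sum_j\min(a_{k,j},\epsilon_T)\le A\epsilon_T^{2/5}.
\end{equation}
It remains to show that $\epsilon_T\to0$. Let $e=\{s,t\}$ attain the maximum. Passing to subsequences, we may assume that $s/T\to v$ and $t/T\to\eta$. The variable $D'=d(Y_s^{(m)}(v),Y_t^{(m)}(\eta))$ is a function of $(\zeta_i:i\in W_e)$, and $\hat h_e$ is the best approximation of $h_e$ in $L^2$ by such functions. Hence, for every $\epsilon>0$,
\[
\epsilon_T^2\le\pr\big(h_e\ne\one\{D'\le r\}\big)\le\pr(|D_e-r|\le\epsilon)+\pr(|D_e-D'|>\epsilon).
\]
The last term tends to zero by \eqref{eq:approx}. Now let $\epsilon\downarrow0$ and use (A2).
\end{proof}

\section{Proof of Proposition \ref{prop:fidi}}\label{app:fidi}

\emph{Step 1: the covariance of two indicators.} Fix $r,r'$, an integer $\ell$ and distinct $\eta,v,v'\in(0,1)$. Let $t=\lceil\eta T\rceil$, $s=\lceil vT\rceil$ and $s'=\lceil v'T\rceil$. Apply \eqref{eq:approx} with $m=\lceil\log T\rceil$. For large $T$, the approximations to $(Z_t,Z_{t+\ell})$, to $Z_s$ and to $Z_{s'+\ell}$ involve disjoint sets of innovations. Therefore
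\[
(Z_t,Z_{t+\ell},Z_s,Z_{s'+\ell})\rightsquigarrow(Y_0(\eta),Y_\ell(\eta),Y',Y''),
\]
where $Y'$ and $Y''$ are copies of $Y_0(v)$ and $Y_0(v')$, independent of each other and of the first two coordinates. By (A2) and the portmanteau theorem, $d(Y_0(\eta),Y')$ has no atom at $r$, and $d(Y_\ell(\eta),Y'')$ has none at $r'$. Applying the continuous mapping theorem and integrating out $Y'$ and $Y''$, we obtain
\begin{equation}\label{eq:local}
\Cov\big(h_{t,s}(r),h_{t+\ell,s'+\ell}(r')\big)\to
c_\ell(\eta,v,v'):=\Cov\big(\varphi(Y_0(\eta),v,r),\varphi(Y_\ell(\eta),v',r')\big).
\end{equation}
The pairs $\{t+\ell,s'+\ell\}$ all have the same gap $k=|t-s'|$. So \eqref{eq:diag} and Fatou's lemma give
\begin{equation}\label{eq:abs}
\sum_{\ell\in\Z}|c_\ell(\eta,v,v')|\le A^2 .
\end{equation}
The $\ell$th term of the series in \eqref{eq:K} is $\int_0^u\int_0^{u'}c_\ell\,dv'dv$, so that series converges absolutely.

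\medskip
\emph{Step 2: the covariance of $\xi_T$.} We have
\[
\Cov\big(\xi_T(u,r),\xi_T(u',r')\big)=\frac4{T^3}\sum_{e\subset[1,uT]}\ \sum_{e'\subset[1,u'T]}\Cov\big(h_e(r),h_{e'}(r')\big).
\]
Let $K_{T,m}$ be the contribution of the terms with $e\sim e'$, and first keep $m$ fixed. Adjacency means that $e=\{t,s\}$ and $e'=\{t+\ell,s'+\ell\}$ with $|\ell|<m$. A second representation of this form imposes a second constraint on the four times. So the representation is unique for all but $O(m^2T^2)$ choices of $(e,e')$, and these are negligible. For each $\ell$, the normalized sum over $(t,s,s')$ is the integral of a bounded step function of $(\eta,v,v')$. By \eqref{eq:local} and bounded convergence,
\[
\lim_{T\to\infty}K_{T,m}=4\sum_{|\ell|<m}\int_0^{u\wedge u'}\!\!\int_0^u\!\int_0^{u'}c_\ell(\eta,v,v')\,dv'\,dv\,d\eta .
\]
By \eqref{eq:abs}, this tends to \eqref{eq:K} as $m\to\infty$. Hence $K_{T,m_T}$ tends to \eqref{eq:K} if $m_T\to\infty$ slowly enough.

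Take $m=m_T$. If $e\not\sim e'$, then $\hat h_e(r)$ and $\hat h_{e'}(r')$ are independent, so
\[
\Cov\big(h_e(r),h_{e'}(r')\big)=\Cov\big(h_e(r)-\hat h_e(r),h_{e'}(r')\big)+\Cov\big(\hat h_e(r),h_{e'}(r')-\hat h_{e'}(r')\big).
\]
By Lemmas~\ref{lem:cov} and~\ref{lem:loc}, the total contribution of these terms is bounded in absolute value by $4A\{N(h(r)-\hat h(r))+N(h(r')-\hat h(r'))\}\to0$. Thus the covariance of $\xi_T$ converges to \eqref{eq:K}.

\medskip
\emph{Step 3: normality.} Now take $m=\lceil\log T\rceil$, and define $\hat\xi_T$ like $\xi_T$, with $\hat h$ in place of $h$. The same two lemmas give
\[
\|\xi_T(u,r)-\hat\xi_T(u,r)\|_2\le2N(h(r)-\hat h(r))\to0 .
\]
By the Cram\'er--Wold device, it suffices to treat a fixed linear combination $V_T$ of values of $\hat\xi_T$. It has the form $V_T=T^{-3/2}\sum_ef_e$, where the $f_e$ are centered and uniformly bounded, and $f_e$ is a function of $(\zeta_i:i\in W_e)$. By Step 2, its variance converges to the value prescribed by \eqref{eq:K}. Its $p$th cumulant is
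\[
\kappa_p(V_T)=T^{-3p/2}\sum_{e_1,\dots,e_p}\kappa(f_{e_1},\dots,f_{e_p}).
\]
For fixed $p$ the joint cumulants are uniformly bounded, and they vanish if the arguments split into two independent groups. So only tuples that are connected under $\sim$ contribute. Such a tuple can be reordered so that each pair after the first is adjacent to an earlier one. There are therefore $O(T^2(mT)^{p-1})$ of them, and
\[
\kappa_p(V_T)=O\big(m^{p-1}T^{1-p/2}\big)\to0\qquad(p\ge3).
\]
By the method of moments, $V_T$ converges to the required, possibly degenerate, normal law.\qed

\section{Proof of Proposition \ref{prop:tight}}\label{app:tight}

We use Rosenthal's inequality \cite[Theorem 2.12]{HH}. For $q\ge2$ and martingale differences $\chi_1,\dots,\chi_n$ with respect to a filtration $(\mathcal F_i)$,
\begin{equation}\label{eq:ros}
\E\Big|\sum_i\chi_i\Big|^q\le C_q\Big\{\E\Big(\sum_i\E[\chi_i^2|\mathcal F_{i-1}]\Big)^{q/2}+\sum_i\E|\chi_i|^q\Big\}.
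\end{equation}
By the inequalities of Minkowski and Jensen, it implies
\begin{equation}\label{eq:burk}
\Big\|\sum_i\chi_i\Big\|_q\le C_q'\sqrt n\,\max_i\|\chi_i\|_q .
\end{equation}

Rescaling the metric and enlarging $A$, we assume that $\mathscr R=1$. We view $\xi_T$ as a signed measure on $(0,1]\times[0,1]$, with $\xi_T((0,u]\times[0,r])=\xi_T(u,r)$. The dyadic intervals of generation $\alpha\ge0$ are the sets $(i2^{-\alpha},(i+1)2^{-\alpha}]\subset(0,1]$. In the radius variable we count $\{0\}$ as one more dyadic interval of generation $0$, and assign it length $1$. Only generations up to $L=\lfloor\log_2T\rfloor$ are used.

\medskip
\emph{Step 1: one rectangle.} Let $q=10/3$. We claim that dyadic intervals $I$ and $J$ satisfy
\begin{equation}\label{eq:rect}
\|\xi_T(I\times J)\|_q\le Cb^{2/5},\qquad\text{where } b=|I|\,|J|\in[T^{-2},1].
\end{equation}
Let $f_e=\one\{D_e\in J\}$. By \eqref{eq:exp},
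\[
\xi_T(I\times J)=\frac2{T^{3/2}}\sum_{k=1}^{T-1}\sum_{j\ge0}Q_{k,j},\qquad
Q_{k,j}=\sum_{t>k,\ t/T\in I}P_{t-j}f_{t-k,t}.
\]
Each $Q_{k,j}$ is a sum of at most $2T|I|$ martingale differences. By (A4), or trivially if $J=\{0\}$,
\begin{equation}\label{eq:small}
0\le\E[f_{t-k,t}|\G_{t-1}]\le A|J|.
\end{equation}
For $j=0$, the differences are bounded by $1$ and have conditional variance at most $A|J|$. Since $T^{-2/3}\le b^{1/3}\le1$, inequality \eqref{eq:ros} gives
\[
\E|Q_{k,0}|^q\le C\big\{(Tb)^{5/3}+Tb\big\}\le CT^{5/3}b^{4/3}.
\]
For $j\ge1$, \eqref{eq:small} shows that $|P_{t-j}f_{t-k,t}|\le A|J|$. Using \eqref{eq:burk} and $\|\chi\|_q\le\|\chi\|_\infty^{2/5}\|\chi\|_2^{3/5}$, we get
\[
\|Q_{k,j}\|_q\le C(T|I|)^{1/2}|J|^{2/5}\max_t\|P_{t-j}f_{t-k,t}\|_2^{3/5}.
\]
The family $f$ is either $h(0)$ or a difference $h(r')-h(r)$. So by (A3) the maxima sum over $j$ to at most $2A$. Altogether $\sum_{j\ge0}\|Q_{k,j}\|_q\le C\sqrt T\,b^{2/5}$, and summing over $k$ proves \eqref{eq:rect}.

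\medskip
\emph{Step 2: the grid.} Let $\Delta_{\alpha,\beta}$ be the maximum of $|\xi_T(I\times J)|$ over $I$ of generation $\alpha$ and $J$ of generation $\beta$. There are at most $2^{\alpha+\beta+1}$ such rectangles. By \eqref{eq:rect},
\[
\|\Delta_{\alpha,\beta}\|_q\le C\,2^{3(\alpha+\beta)/10}\,2^{-2(\alpha+\beta)/5}=C\,2^{-(\alpha+\beta)/10}.
\]
Let $x,y$ be points of the grid of mesh $2^{-L}$ with $\|x-y\|_\infty\le\delta$. Then $\xi_T(x)-\xi_T(y)$ is a signed sum of the masses of two grid rectangles, each with a side of length at most $\delta$. Split every side into its maximal dyadic subintervals, of which there are at most two per generation. This gives
\[
|\xi_T(x)-\xi_T(y)|\le w_T(\delta):=8\sum_{\alpha,\beta\le L:\ 2^{-(\alpha\vee\beta)}\le\delta}\Delta_{\alpha,\beta},
\qquad\text{and}\qquad \E w_T(\delta)\le C\delta^{1/10}.
\]

\emph{Step 3: all points.} Let $x^-$ and $x^+$ be obtained by rounding both coordinates of $x$ down and up to the grid. The mesh is less than $2/T$. Rounding the time thus changes $O(T)$ of the summands of $\mathscr S_T$, and by (A4) rounding the radius changes the mean of each by $O(1/T)$. So $\E\mathscr S_T(x^+)-\E\mathscr S_T(x^-)\le C/T$. Since $\mathscr S_T$ is nondecreasing in both variables,
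\[
\xi_T(x^-)-CT^{-1/2}\le\xi_T(x)\le\xi_T(x^+)+CT^{-1/2}.
\]
The supremum in the proposition is therefore at most $w_T(\delta+4/T)+CT^{-1/2}$.\qed

\begin{remark}[Fixed radii]
Convergence in $D[0,1]$ at finitely many radii is an intermediate theorem in \cite{vDB}. For that conclusion, (A4) can be dropped and (A3) relaxed to $\lim_{\epsilon\downarrow0}\sup_{T,k}\sum_j\min(a_{k,j}(r),\epsilon)=0$ at those radii. This is the counterpart, for the observed process, of the summability property used there. It keeps $N(h)$ bounded and gives $N(h-\hat h)\to0$ by the first inequality in \eqref{eq:min}, so Appendix~\ref{app:fidi} still applies. For tightness, expand as in Step 1. Doob's inequality gives $\|\sup_u|\xi_T(u,r)-\hat\xi_T(u,r)|\|_2\le4N(h-\hat h)$. This tends to zero for every $m_T\to\infty$, hence also as $T\to\infty$ and then $m\to\infty$. For fixed $m$ and $k$, at most $2m$ lags $j$ contribute to $\hat\xi_T$. So \eqref{eq:burk} gives $\|\hat\xi_T(u,r)-\hat\xi_T(u',r)\|_4\le Cm|u-u'|^{1/2}$ for $u,u'\in T^{-1}\Z$, and Kolmogorov's criterion applies.
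\end{remark}

\section{The reconstruction theorem}\label{app:rec}

The use of distances in \cite{vDB} is motivated by a reconstruction theorem \cite[Section 3.1]{vDB}. The proof below, like the original, follows Vershik's argument for iid samples \cite{Ver}. Weak convergence of empirical measures removes the need for a separate lemma on dense orbits.

\begin{prop}
Let $X$ and $X'$ be stationary ergodic processes, indexed by $\Z$, in complete separable metric spaces. Their distance matrices have the same law if and only if there is an isometry $f$, from a closed set carrying $X_0$ onto a closed set carrying $X_0'$, such that $(f(X_t))_{t\in\Z}$ has the law of $X'$.
\end{prop}

\begin{proof}
Sufficiency is clear. Conversely, draw a distance matrix from the common law, and then draw $X$ and $X'$ from their conditional laws given that matrix. Apply the ergodic theorem to a countable convergence-determining family of functions. It shows that, almost surely, the empirical measures of the shifts of each sequence converge weakly to the law of that sequence. Fix such an outcome $(x,x')$ with equal distance matrices. The map $x_t\mapsto x_t'$ preserves distances, so it extends to an isometry $f$ between the closures $S$ of $\{x_t\}$ and $S'$ of $\{x'_t\}$. The closed sets $S^\Z$ and $(S')^\Z$ carry the empirical measures, and hence their limits. Applying $f$ coordinatewise gives a homeomorphism $F\colon S^\Z\to(S')^\Z$ that maps the empirical measures of $x$ to those of $x'$. So $F$ maps the law of $X$ to that of $X'$.
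\end{proof}

The map $F$ commutes with the shift and preserves the product metric. It is therefore a measure-preserving isometry of dynamical systems in the sense of \cite{vDB}.

\end{document}
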